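# Vanishing words and limit measures of reversible cellular automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a reversible cellular automaton and a full-support Bernoulli measure under which the probability of a symbol tends to zero. This answers the main question of Hellouin de Menibus, Salo and Törmä. More generally, let $\nu$ be a limit-computable measure without full support, and let $\mu$ be a full-support ergodic measure of smaller entropy. After adding a uniformly random track $\lambda$, a single reversible cellular automaton drives $\mu\times\lambda$ to $\nu\times\lambda$. As a consequence, reversible automata started from Bernoulli measures produce, on one track, every limit measure that arbitrary automata can produce from computable initial measures.

## 1. Introduction

*Measure* means shift-invariant Borel probability measure on a full shift over a finite alphabet. We write $\mu[v]$ for the probability of a word $v$, $h(\mu)$ for entropy in bits, and $\lambda_B$ for the uniform Bernoulli measure on $B^{\mathbb Z}$. The weak-\* topology is given by the metric
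$$d(\mu,\nu)=\sup_v 2^{-|v|}\,|\mu[v]-\nu[v]|.$$
A sequence $(\nu_n)$ is *computable* if $(n,v)\mapsto\nu_n[v]$ is a computable rational-valued function. The limit of such a sequence is called *limit-computable*.

The nonempty connected $\Pi_2$-computable compact sets of measures are exactly the sets of limit points of computable sequences $(\kappa_j)$ with $d(\kappa_j,\kappa_{j+1})\to0$ ([HS, Prop. 6], [GST, Prop. 5]). We call them *$\Pi_2$ continua*, and use only this description.

### Previous results

For arbitrary cellular automata (CA), limit measures are well understood. Hellouin de Menibus and Sablik [HS] proved that, allowing auxiliary states, the possible limits of $F^t\mu$ for a computable full-support Bernoulli measure $\mu$ are exactly the limit-computable measures. They also proved that the possible connected sets of limit points are the $\Pi_2$ continua. Boyer, Delacourt, Poupet, Sablik and Theyssier [BDPST] proved that the $\mu$-limit language $\{v:F^t\mu[v]\not\to0\}$ can be $\Sigma^0_3$-hard for uniform $\mu$.

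These constructions begin by erasing almost all of the initial configuration, which a surjective CA cannot do. Surjective CA preserve entropy and the uniform measure (see [KT15]). Delacourt and Hellouin de Menibus [DH, §5] asked whether surjectivity lowers the computing power of the model. Even the following question was open.

> **Question** ([HST, Question 1], where it is credited to Theyssier and to [BDPST]). Let $F$ be a surjective CA and $\mu$ a product measure of full support. Does $F^t\mu[u]\not\to0$ hold for every word $u$?

Hellouin de Menibus, Salo and Törmä [HST] gave counterexamples to two relaxations. In one, $(F^t)$ is replaced by an arbitrary sequence of reversible CA. In the other, $\mu$ is a specially built ergodic measure. They also asked, for XOR and for other surjective CA, whether a computable initial measure can have an uncomputable limit point or $\mu$-limit language.

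### New results

**Theorem 1.** Let $u$ be a word over $A$, let $\nu$ be a limit-computable measure on $A^{\mathbb Z}$ with $\nu[u]=0$, and let $0\le h_0<h(\nu)$. There are an alphabet $B$ and a reversible CA $F$ on $(A\times B)^{\mathbb Z}$ such that
$$F^t(\mu\times\lambda_B)\longrightarrow\nu\times\lambda_B$$
for every ergodic $\mu$ with $h(\mu)\le h_0$ and $\mu[u]>0$. The $B$-track evolves without reading the $A$-track.

This is the case $\mathcal K=\{\nu\}$ of the next theorem.

**Theorem 2.** Let $\mathcal K$ be a $\Pi_2$ continuum of measures on $A^{\mathbb Z}$, all with $\nu[u]=0$, and let $0\le h_0<\inf_{\nu\in\mathcal K}h(\nu)$. There are $B$ and a reversible CA $F$ with autonomous $B$-track such that, for every ergodic $\mu$ with $h(\mu)\le h_0$ and $\mu[u]>0$, the set of limit points of $F^t(\mu\times\lambda_B)$ is $\{\nu\times\lambda_B:\nu\in\mathcal K\}$.

**Corollary 3.** The Question has a negative answer, even for reversible CA. For every non-uniform full-support Bernoulli measure $\mu$, there is a counterexample with initial measure $\mu\times\lambda_B$ for some $B$.

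For example, Theorem 1 applies to the Bernoulli measures $\mu=(0.9,0.05,0.05)$ and $\nu=(\frac12,\frac12,0)$. In this case a symbol disappears.

**Corollary 4.**

(a) Suppose $\nu$ does not have full support. Then $\nu\times\lambda_B=\lim F^t(\mu\times\lambda_B)$ for some $B$, some surjective CA $F$ and some computable full-support Bernoulli $\mu$ if and only if $\nu$ is limit-computable and $h(\nu)>0$. One can always take $F$ reversible.

(b) Let $\mathcal K$ be any $\Pi_2$ continuum on $A^{\mathbb Z}$, with no condition on support or entropy. There are a rational full-support Bernoulli measure $\beta$ on a second track and a reversible CA $F$ such that, for every full-support ergodic $\mu$, the $A$-marginals of $F^t(\mu\times\beta)$ have set of limit points $\mathcal K$.

Thus, on one track, reversible CA realize everything in the characterization of [HS]. For instance, a reversible CA can drive a track of fair random bits to the all-zero configuration, in distribution.

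**Corollary 5.** A reversible CA started from a rational full-support Bernoulli measure can converge to an uncomputable measure. Such a CA can also have a $\Sigma^0_3$-complete $\mu$-limit language.

**Sharpness.** Suppose $F$ is surjective and $F^t(\mu\times\lambda_B)\to\nu\times\lambda_B$. Then $h(\nu)\ge h(\mu)$, because entropy is preserved and upper semicontinuous. If $\mu$ is computable, then $\nu$ is limit-computable [HS]. So for computable full-support ergodic $\mu$ and targets without full support, Theorem 1 leaves open only the case $h(\nu)=h(\mu)$.

The support hypothesis cannot be dropped. A surjective CA preserving a full-support Bernoulli measure $\zeta$ conserves the quantity $a\mapsto-\log\zeta[a]$ [KT12, Theorem 1]. Hence a full-support Bernoulli target must satisfy the extra equation $-\sum_a\mu[a]\log\nu[a]=h(\nu)$.

Our alphabet $B$ is large, and we do not settle the Question for the binary alphabet.

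### Method

A static random track cuts $\mathbb Z$ into nested blocks. On each block we define an equivalence relation in which the class of a low-entropy word looks, on average, like $\nu$ (§2). The CA re-randomizes larger and larger blocks within their classes.

The difficulty is that the computing machinery starts in a random state and can never be reset. We therefore make every state harmless. The computation is a commutator, which cancels unless its random workspace happens to contain a correct program and a certificate of correctness (§3). A reversible scheduler runs it on intervals of all sizes, each time with a fresh workspace (§4).

Several ingredients are borrowed. Recoding between markers appears in [HST], and nested markers in [KS]. Computing with commutators goes back to [Ba], and the conjunction on uninitialized bits follows [BBC]. Lemma 9 is in the style of [BKS]. The verifier uses an argument of Post [Po]. Arrows pointing to a head are used as in [KO].

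### Standing notation

Fix $A,u,\mathcal K,h_0$ as in Theorem 2, and rationals $h_1,h_2$ with $h_0<h_1<h_2\le\inf_{\mathcal K}h$. Put
$$\varepsilon=(h_2-h_1)/3,\qquad r=|u|+4,\qquad \mathcal M=\{\nu:\nu[u]=0,\ h(\nu)\ge h_2\}.$$
The construction takes as input a computable sequence of measures $(\nu_n)_{n\ge0}$, to be chosen in §6. A word is *$u$-free* if $u$ does not occur in it.

## 2. A hierarchy of equivalence relations

### Typical words

Enumerate computably as $\theta_1,\theta_2,\dots$ the finite-order Markov chains on $A$ with positive rational transition probabilities and uniform initial distribution. Call $x\in A^L$ *typical* if it contains $u$ and $\theta_j[x]\ge2^{-h_1L}$ for some $j\le L$. This is decidable, and there are at most $L2^{h_1L}$ typical words of length $L$.

**Lemma 6.** Let $\mu'$ be ergodic, with $h(\mu')<h_1$ and $\mu'[u]>0$. For $\mu'$-almost every $x$, the word $x_I$ is typical for every finite interval $I$ containing a sufficiently large neighbourhood of $0$.

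*Proof.* The conditional entropy of a letter given sufficiently many preceding letters is below $h_1$. Approximating the conditional probabilities by positive rationals gives a chain $\theta_j$ whose cross-entropy rate is below $h_1$. By the ergodic theorem for the shift and its inverse, $-|I|^{-1}\log\theta_j[x_I]$ converges to that rate. Also, $u$ occurs in $x$ almost surely. ∎

### Blocks

Put $r_n=4^nr_0$, where $r_0\ge r$ is so large that $\sum_{n\ge1}\log(r_n+2)/r_n\le\varepsilon$.

Let $m\in\{0,1\}^{\mathbb Z}$ be a uniformly random *marker* sequence. For $n\ge1$, an *$n$-cut* is a site at which an occurrence of $10^{r_n-1}$ begins. An *$n$-block*, or block of *level* $n$, is an interval $[a,a')$ between consecutive $n$-cuts. Its length is at least $r_n$. Single sites are $0$-blocks. A block is always considered together with its level.

An $n$-block $I$ is a union of $(n-1)$-blocks, its *children*. All blocks of lower level inside $I$ are determined by $m_I$. Call $I$ *fine* if each child has length at most $|I|/n$. Let $I_n$ be the $n$-block containing $0$.

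**Lemma 7.** Almost surely, for every finite interval $D$ and all large $n$, the block $I_n$ is fine and $D$ lies in a child of $I_n$ other than the first.

*Proof.* Put $a_n=2^{r_n}=a_{n-1}^4$. The probability of an $n$-cut within distance $a_n^{3/4}$ of $0$ is at most $3a_n^{-1/4}$. For large $n$, a given interval of length $a_n^2$ has no $n$-cut with probability at most
$$(1-1/a_n)^{\lfloor a_n^2/r_n\rfloor}\le \exp(-\sqrt{a_n}).$$
By a union bound and Borel–Cantelli, eventually $[-a_n^{3/4},a_n^{3/4}]\subseteq I_n\subseteq[-a_n^2,a_n^2]$, and all children of $I_n$ have length at most $a_{n-1}^2=a_n^{1/2}$. The claims follow. ∎

### Partitions

We define recursively a partition $\mathcal P_I$ of $A^I$ and a number $M_I$ for each block $I$. For a $0$-block, $\mathcal P_I$ is the partition into singletons and $M_I=1$. For an $n$-block with children $J_1,J_2,\dots$, put
$$\mathcal Q_I=\prod_j\mathcal P_{J_j},\qquad M_I=(|I|+2)\prod_jM_{J_j}.$$
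The choice of $r_0$ gives $M_I\le2^{\varepsilon|I|}$. Call a partition of $A^I$ *admissible* if:

- **(P1)** each class is a union of classes of $\mathcal Q_I$;
- **(P2)** each $u$-free word forms a singleton class;
- **(P3)** each class has size at most $M_I$, and no class has size $2$.

By induction, $\mathcal Q_I$ itself is admissible.

A class is *typical* if it contains a typical word. A *test* is a pair $(D,v)$, where $D$ is an interval inside one child other than $J_1$ and $v\in A^D$. Define
$$\Delta(\mathcal P,\nu)=\max_{C\in\mathcal P\text{ typical}}\ \max_{(D,v)}\ 2^{-|v|}\left|\frac{|\{x\in C:x_D=v\}|}{|C|}-\nu[v]\right|,$$
where an empty maximum is $0$. Let $\mathcal P_I$ be the first admissible partition, in a fixed computable order, that minimizes $\Delta(\cdot,\nu_n)$. It is computable from $n$ and $m_I$.

**Lemma 8.** If $d(\nu_n,\mathcal M)\to0$, then $\Delta(\mathcal P_I,\nu_n)\to0$ as $n\to\infty$, uniformly over fine $n$-blocks $I$.

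*Proof.* Fix $\delta>0$. Since $\Delta(\mathcal P,\cdot)$ is $1$-Lipschitz, it suffices to find, for each $\nu\in\mathcal M$, an admissible $\mathcal P$ with $\Delta(\mathcal P,\nu)\le\delta+o(1)$. All estimates will be uniform in $\nu$ and $I$.

Put $L=|I|\ge r_n$ and $M=\prod_jM_{J_j}\le2^{\varepsilon L}$. Fix a class $C_1\in\mathcal P_{J_1}$ whose words contain $u$. Let $\theta$ be the law on $A^{I\setminus J_1}$ under which the children $J_2,J_3,\dots$ carry independent samples of $\nu$. If $\theta(y)>0$, then $C_1\times\{y\}$ is a class of $\mathcal Q_I$, by (P2) for the children.

For any law $p$ on $A^k$ and any $a\geq 0$, the event $-\log p(x)>k\log|A|+a$ has $p$-probability at most $2^{-a}$. So $-\log p(x)$ has second moment $O(k^2)$. It follows that $-\log\theta(y)$ has variance $O(\sum_j|J_j|^2)=O(L^2/n)$. Its mean is at least $h_2(1-1/n)L$. By Chebyshev's inequality, the set
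$$Y=\{y:0<\theta(y)\le2^{-(h_2-\varepsilon)L}\}$$
has $\theta$-measure $1-o(1)$.

Put $q=\lceil LM/|C_1|\rceil$, so that $L\le q\le L2^{\varepsilon L}$. We treat the typical classes $C$ of $\mathcal Q_I$ one at a time, attaching to each of them $q$ classes of the form $C_1\times\{y\}$. Call $y\in Y$ *available* if $C_1\times\{y\}$ is neither typical nor already attached. At every stage, the unavailable elements of $Y$ have total mass at most
$$(q+1)L2^{h_1L}\cdot 2^{-(h_2-\varepsilon)L}\le2L^22^{-\varepsilon L}.$$
Thus $\theta$ conditioned on the available elements is within $o(1)$ of $\theta$ in total variation.

Sample $y_1,\dots,y_q$ independently from this conditioned law. For large $n$, two samples coincide with probability at most $q^22^{-(h_2-\varepsilon)L}\le L^22^{-h_1L}$. There are $O_\delta(L)$ tests with $2^{-|v|}>\delta$. For each of them, Hoeffding's inequality shows that the sample frequency differs from its mean by more than $\delta$ with probability at most $2\exp(-2\delta^2L)$. So we can choose distinct available $y_1,\dots,y_q$ for which all these frequencies are within $\delta+o(1)$ of $\nu[v]$. The remaining tests contribute at most $\delta$ to $\Delta$.

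Merge $C$ with $C_1\times\{y_1,\dots,y_q\}$. All words of the new class contain $u$, its size lies between $LM$ and $(L+2)M=M_I$, and $C$ makes up at most a fraction $1/L$ of it. After all typical classes are treated, we have the required partition. ∎

Let $\mathcal G_I$ be the group of even permutations of $A^I$ that preserve each class of $\mathcal P_I$. It fixes all $u$-free words by (P2), and is transitive on each class by (P3). By (P1), the groups of the lower-level blocks inside $I$ also preserve each class of $\mathcal P_I$.

## 3. Computing with a random workspace

### Circuits

Let $\Omega_\ell$ be the set of words of length $\ell$ that contain $u$. A *local move* applies to $r$ consecutive letters a permutation of $A^r$ that fixes every $u$-free word.

**Lemma 9.** For $\ell\ge r$, the group generated by the local moves on $A^\ell$ contains $\mathrm{Alt}(\Omega_\ell)$, acting trivially outside $\Omega_\ell$.

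*Proof.* The case $\ell=r$ is clear. Assume the claim for $\ell$. Fix $a\in A$ and distinct $y_0,\dots,y_4\in\Omega_{\ell-1}$, which exist because $\ell-1\ge|u|+3$.

On $A^{\ell+1}$, consider the cycle $(ay_0,ay_1,ay_2)$ acting on the first $\ell$ letters and the cycle $(y_0a,y_3a,y_4a)$ acting on the last $\ell$ letters. Their supports meet only in $ay_0a$. Their commutator is therefore a $3$-cycle, supported in $a\Omega_{\ell-1}a$. Conjugating it by the two copies of $\mathrm{Alt}(\Omega_\ell)$ gives all $3$-cycles on $\Omega_\ell a$ and on $a\Omega_\ell$.

As $a$ varies, these sets cover $\Omega_{\ell+1}$, and each $a\Omega_\ell$ meets each $\Omega_\ell a'$. Alternating groups on two intersecting sets of size at least $3$ generate the alternating group on the union. This proves the claim for $\ell+1$. ∎

A *command* is a word of the form $c=m_{[0,L+r_n)}$, where $I=[0,L)$ is an $n$-block of $m$ and $n\ge1$. It determines $n$, $I$ and $\mathcal G_I$.

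For each command, compute a list $g_1,\dots,g_k$ in $\mathcal G_I$ such that, for independent fair bits $p_j$, the product
$$g_c(p)=g_k^{p_k}\cdots g_1^{p_1}$$
is within $1/n$ of uniform on $\mathcal G_I$ in total variation. Listing the whole group sufficiently many times achieves this.

Give each cell a *key bit* $p_i$, beside its data letter $x_i\in A$. The *basic gates* at position $i$ are:

- swap $p_i$ and $p_{i+1}$;
- apply a specified local move to $x_{[i,i+r)}$ if $p_i=p_{i+1}=1$.

A *circuit* is a finite sequence of gates with positions. By Lemma 9, we can compute a circuit $C_c$ of basic gates that applies $g_c(p)^{p_0}$ to $x_I$ and changes nothing else. Indeed, write each $g_j$ as a product of local moves. For each move, bring $p_0$ and $p_j$ to the control positions by swaps, apply the gate, and undo the swaps.

### Routines

Consider a tape with cells $0,\dots,\ell-1$. A *pass* has rounds $k=0,\dots,\ell-1$. Round $k$ consists of *inward* steps at $i=k,k-1,\dots,0$, followed by *outward* steps at $i=0,1,\dots,k$.

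Each step applies a *gate*, that is, a permutation of the possible contents of $[i,i+w)\cap[0,\ell)$, where $w\geq2$ is a constant. The gate may depend only on the direction, on whether $i=0$, on whether $i=k$, and on the length of this intersection.

In particular, a *sweep*, which applies a gate at $0,1,\dots,\ell-1$ in turn, is a pass. So is a single gate at cell $0$. A *routine* is a finite sequence of passes and inverse passes, the same for all $\ell$.

**Proposition 10.** There are a work alphabet $Z=\{0,1\}\times Z'$, a routine $R$ on tapes $(x,m,z)\in(A\times\{0,1\}\times Z)^\ell$, where $z=(p,z')$, and a decidable predicate $\chi(m,z')$ with the following properties.

- **(R1)** No gate changes $m$, and the effect of a gate on $z$ does not depend on $x$. If $x$ is $u$-free or $\ell=1$, no gate changes $x$.
- **(R2)** If $\chi=0$, then $R$ fixes the tape.
- **(R3)** If $\chi=1$, then $z'$ spells out a command $c$ that is a prefix of $m$. The routine applies $g_c(p)$ to $x_I$ if $p_0=1$, and $g_c(p)^{-1}$ if $p_0=0$. It changes nothing else.
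- **(R4)** For each command $c$ there are $\ell\geq|c|$ and $z'$ such that $\chi(m,z')=1$ for every $m$ beginning with $c$.

*Proof.* **An interpreter.** Let $\Gamma$ be a finite set of gates. Add a binary *pointer* track and a *program* track over $\Gamma\cup\{\mathsf L,\mathsf R,0,1,\star,\square\}$. Define a pass in which steps with $i=k$ do nothing, and steps with $i<k$ act as follows.

- The inward step swaps the program letters in cells $i,i+1$. If the letter now in cell $i$ is $\mathsf R$, it also swaps their pointer bits.
- The outward step reads the program letter in cell $i$. If it is $\mathsf L$, the step swaps the pointer bits in cells $i,i+1$. If it is $\gamma\in\Gamma$ and the pointer bit at $i$ is $1$, the step applies $\gamma$ at $i$, provided it fits. Finally, it swaps the program letters in cells $i,i+1$.

Round $k$ thus carries the $k$-th program letter to cell $0$ and back. The letters $\mathsf R$ and $\mathsf L$ rotate the pointer bits in $[0,k]$ to the right and to the left.

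A *program* for a circuit supported in $[0,a)$ is a word over $\{0,1,\star\}$ of length at least $a$, followed by $\mathsf R^i\gamma\,\mathsf L^i$ for each successive gate $\gamma$, where $i$ is its position. Suppose the program track holds such a program followed by blanks $\square$, and the pointer track is $10\cdots0$. Then the pass executes the circuit and restores both tracks.

Let $U$ be this interpreter for the basic gates, and call its program track $\pi$. Let $\langle c\rangle$ be the program for $C_c$ with prefix $c\,\star^a$.

**A verifier.** The set of words $\langle c\rangle$ is recursively enumerable. Take a deterministic Turing machine that accepts exactly this set. We may assume that it has a one-sided tape with blank $\square$, moves at every step, and accepts by halting at cell $0$ in a distinguished state.

Store its configurations on a new track. Each transition replaces one two-cell word by another; regard the transposition of these two words as a gate. Let $V$ be the interpreter for these gates, with its own program and pointer tracks.

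On a configuration with one head, each such gate makes a forward step, makes a backward step, or does nothing. By determinism, all three preserve the property of eventually accepting. So if $V$ turns an initial configuration into an accepting one, then the input is accepted, whatever the program and pointer of $V$ may be. Conversely, for an accepted input and large $\ell$, some program and pointer make $V$ do this.

**The predicate.** Let $\chi_i\in\{0,1\}$ indicate that the following conditions hold at cell $i$:

1. if $\pi_i=\square$ and $i+1<\ell$, then $\pi_{i+1}=\square$;
2. if $\pi_i\in\{0,1\}$, then $m_i=\pi_i$;
3. the pointer bit of $U$ is $1$ if $i=0$, and $0$ otherwise;
4. the machine track holds $\pi_i$, with the head in its initial state if $i=0$, and with no head otherwise.

Let $\chi_*$ indicate that cell $0$ would hold the accepting state after applying $V$. Put $\chi=\chi_*\prod_i\chi_i$.

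If $\chi=1$, then $\pi=\langle c\rangle\square\cdots\square$ for a command $c$ that is a prefix of $m$, and $U$ acts exactly as $C_c$. Property (R4) follows from the converse statement about $V$.

**Flipping $p_0$ by $\chi$.** Add a track of bits $\omega_i$, with arbitrary contents. For $\xi\in\{0,1\}$, let $\Lambda_\xi$ be the inverse sweep that performs
$$\omega_i\leftarrow\omega_i+\chi_i\,\omega_{i+1}\pmod 2,\qquad i=\ell-1,\dots,0,$$
with the convention $\omega_\ell=\xi$. The final values of $\omega_0$ for $\xi=0$ and $\xi=1$ differ by $\prod_i\chi_i$.

Let $X$ flip $p_0$ if $\omega_0=1$ and cell $0$ holds the accepting state. The routine $Y_\xi=\Lambda_\xi^{-1}V^{-1}XV\Lambda_\xi$ changes only $p_0$, to which it adds $\chi_*$ times that final value of $\omega_0$. Hence $\Phi=Y_1Y_0$ adds $\chi$ to $p_0$ and changes nothing else.

**The commutator.** Let $Z'$ consist of all the added tracks other than the key, and put
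$$R=\Phi\,U^{-1}\,\Phi\,U.$$
The permutation $U$ maps the finite set $\{\chi=1\}$ into itself, so it also preserves $\{\chi=0\}$. On the latter set $\Phi$ is trivial, and so is $R$.

On $\{\chi=1\}$, the routine applies $g_c(p)^{p_0}$ and then $g_c(p)^{-(1-p_0)}$, and it restores $p_0$. This gives (R2) and (R3). Property (R1) holds because the data are touched only by controlled local moves. ∎

## 4. The cellular automaton

### Windows

Let $K$ be an even integer, fixed below. Put
$$Q=\{1,\dots,K\}\times\{\mathrm{in},\mathrm{out}\},\qquad S=Q\cup\{0,\triangleright,\triangleleft,\bullet\}.$$
Elements of $Q$ are *heads*, each with a *phase* and a direction. In a configuration $s\in S^{\mathbb Z}$, a $\bullet$ is *live* if it is not followed by $\triangleleft$. A *window* is an interval on which $s$ reads
$$\triangleright^{\,i}\;q\;\triangleleft^{\,k-i}\;\bullet^{\,\ell-1-k}\qquad(q\in Q,\ 0\le i\le k<\ell),\tag{1}$$
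which is not preceded by $\triangleright$, and which is followed neither by $\triangleleft$ nor by a live $\bullet$.

We describe the dynamics on the configurations with infinitely many $0$'s in both directions. These form a dense set of full measure. In them, every head lies in exactly one window, and distinct windows are disjoint.

Replacing the words in any of the windows by other words (1) of the same lengths does not change the set of windows. Indeed, such a word begins with a letter of $Q\cup\{\triangleright\}$ and never ends with $\triangleright$. Moreover, a non-live $\bullet$ and the $\triangleleft$ after it lie in no window, so they stay unchanged.

For fixed $\ell$, a word (1) specifies a phase and one step of a pass, namely the round $k$, the direction and the position $i$. Arrange **all** $K\ell(\ell+1)$ such words in one cycle. The cycle runs through the phases $1,\dots,K$, taking the steps in their usual order in odd phases and in reverse order in even phases. Its *initial word* is $q_0\bullet^{\ell-1}$, where $q_0=(1,\mathrm{in})$.

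A head at site $j$ can tell from $s_{[j-1,j+2]}$ whether $i=0$, whether $i=k$, and whether $i=\ell-1$. Moving one place along the cycle, in either direction, changes only its own cell and possibly one neighbour. So advancing all windows is a reversible CA of radius $3$.

### Definition of $F$

The alphabet $B$ has six tracks:

- the marker $m$, over $\{0,1\}$;
- the scheduler $s$, over $S$;
- the workspace $z$ and a moving supply $y$, both over $Z$;
- two control tracks: $e$, over $\{0,1\}$, and $f$, over $\{0,\triangleright,\triangleleft,\bullet,q_0\}$.

An *exchange* is the sweep that swaps $z_i$ with $y_i$. Assign to the phases, in this order,
$$\text{idle},\quad\text{exchange},\quad\text{the passes and inverse passes of }R,\quad\text{exchange},\quad\text{idle}.$$
Insert further idle phases so that passes occupy odd phases and inverse passes occupy even ones. Then append enough idle phases that $K$ is even and $\eta=9/|S|$ satisfies
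$$\eta\le\tfrac12,\qquad h_0+H(\eta)+\eta\log|A|<h_1,\tag{2}$$
where $H$ is the binary entropy function.

One step of $F$ has four stages.

1. **Toggle.** At each site $j$ with $e_je_{j+1}=10$ and $f_j=\alpha\ne0$, apply the transposition $0\leftrightarrow\alpha$ to $s_j$, provided that:
   - for $\alpha=\triangleright$, we have $s_{j+1}\notin Q\cup\{\triangleright\}$;
   - for $\alpha\in\{\triangleleft,\bullet\}$, we have $s_{j-1}=0$;
   - for $\alpha=q_0$, we have $s_{j-1}\ne\triangleright$ and $s_{j+1}\ne\triangleleft$.
2. **Compute.** Each head applies the gate of its current phase and step, using its window as the tape.
3. **Advance** every window one place along its cycle.
4. **Shift** $e$ five cells to the right, and $f$ and $y$ five cells to the left.

Toggled sites are never adjacent, and their conditions involve only their neighbours. So stage 1 is an involution. Stage 2 applies permutations to disjoint intervals of bounded length, determined locally by the unchanged track $s$. Thus every stage and its inverse are given by local rules. By density these rules are mutually inverse on all configurations, and $F$ is a reversible CA.

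By (R1), the $B$-track evolves autonomously. It does so by a reversible CA, which preserves $\lambda_B$. The triple $(s,e,f)$ is autonomous as well.

A toggle of $\triangleright$, $\triangleleft$ or $\bullet$ takes place outside all windows and changes none of them. A toggle of $q_0$ creates or deletes one window carrying its initial word, and changes no other. Therefore a window that starts around its cycle always completes it.

From now on $(x^0,b^0)$ has law $\mu\times\lambda_B$, and $(x^t,b^t)=F^t(x^0,b^0)$ for $t\in\mathbb Z$. Step $t$ leads from time $t$ to time $t+1$. A *run* is one trip of a window $W$ around its cycle, starting from the initial word. It lasts from a time $t_0$ to $t_1=t_0+K|W|(|W|+1)$, and is *in progress* at the times $t_0<t<t_1$. Distinct runs with intersecting windows occupy disjoint sets of steps.

### Every interval is used

**Lemma 11.** For each finite interval $W$, almost surely there are runs with window $W$ that start arbitrarily late.

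*Proof.* Fix $a<a'$ with $W\subseteq(a,a')$, and let $E_t=\{s^t_a=s^t_{a'}=0\}$. Let $\mathcal F_t$ be generated by $s^0$, the symbols $e^t_j$ with $j>a$, and the symbols $f^t_j$ with $j<a'$. These σ-fields increase to the one generated by $(s^0,e^0,f^0)$. The other symbols of $e^t$ and $f^t$ are uniform and independent of $\mathcal F_t$; call them *fresh*.

The symbol $s^{t+1}_j$ depends only on $(s^t,e^t,f^t)$ in $[j-4,j+4]$, while the control tracks move at speed $5$. Hence $s^t_{[a,a']}$ is $\mathcal F_t$-measurable for $t\ge0$.

We claim that on $E_t$, the conditional probability of a later run on $W$ is at least a positive constant depending only on $a,a'$ and $W$.

First set all fresh symbols to $0$. Toggles in $[a,a']$ can then occur only strictly between $a$ and $a'$, and only during the next $(a'-a)/5$ steps. The two boundary zeros survive and isolate the scheduler between them.

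Next, for $j\in(a,a')$ and $\tau\ge a'-a$, we can request the toggle $\alpha$ at site $j$ in step $t+\tau$ by setting
$$e^t_{j-5\tau}=1,\qquad f^t_{j+5\tau}=\alpha.$$
These two symbols lie in $[a,a']$ only within $(a'-a)/5$ steps of $t+\tau$. So requests spaced at least $a'-a$ steps apart cause no other toggles in $[a,a']$. Use such requests to do the following in $(a,a')$.

1. Delete each head, at a step when its window carries the initial word.
2. Erase the letters $\triangleright$ from right to left.
3. Erase the remaining nonzero letters from left to right.
4. Write $\bullet$ on $W\setminus\{\min W\}$ from right to left.
5. Write $q_0$ at $\min W$.

This starts a run on $W$. There are finitely many possible local states at time $t$, and each plan prescribes finitely many fresh symbols. The claim follows.

Apply Lévy's zero–one law to the event that a run on $W$ starts after a given time. It shows that arbitrarily late runs occur almost surely on $\{E_t\text{ infinitely often}\}$. By Poincaré recurrence, this event contains almost all of $E_0$. Finally, almost surely $E_0$ holds for some choice of $a,a'$. ∎

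### Workspaces are fresh

Regard each cell of $y$ and $z$ as holding a *token* with a value in $Z$. Tokens are moved only by exchanges and by the shift of $y$, while the gates of $R$ change their values. Their trajectories are determined by $(s^0,e^0,f^0)$, and they never move to the right. The tokens *of a run* are those lying in $z_W$ between its two exchanges.

Since $R$ restores $z$, each token has a fixed *rest value*, which it holds whenever $R$ is not being executed on it. The rest values are obtained from $(y^0,z^0)$ by undoing, in each window, the part of $R$ executed so far. Given $s^0$ and $m$, this is a permutation in each window, by (R1). Hence **the rest values are independent and uniform, and are independent of $(x^0,m,s^0,e^0,f^0)$.**

**Lemma 12.** The tokens of a run with window $W$ lie strictly to the right of $W$ when it starts, and strictly to the left of $W$ when it ends. Consequently, distinct runs with intersecting windows have no token in common.

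*Proof.* A slot of the moving track $y$ travels five cells per step, while the head travels at most one. So they meet at most once during the run. No other head is in $W$.

A token taken in the first exchange has therefore stayed in its slot since entering $W$. A token released in the second exchange stays in its slot until it leaves $W$. Crossing $W$ takes at most $|W|$ steps, and the first and last idle phases are longer than this. This proves the first assertion.

Now let two windows share a site $j$. When the earlier run ends, its tokens are to the left of $j$, and they remain so. When the later run starts, its tokens are to the right of $j$. ∎

Call a run *active* if $\chi=1$ for its markers and the rest values of its tokens. An inactive run has no net effect on the data. The command of an active run specifies a block $I\subseteq W$ of $m$, and the run applies an element of $\mathcal G_I$ to $x_I$. Neither activity nor the block depends on key bits.

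Let $N_t$ be the largest $n$ such that some active run within the time interval $[0,t]$ has block $I_n$. Put $N_t=0$ if there is none. Then $N_t$ is nondecreasing. Also $N_t\le t$, because such a run takes more than $r_n$ steps.

**Lemma 13.** Almost surely $N_t\to\infty$.

*Proof.* Condition on $m$ and fix $n$. Take $\ell$ and $z'$ from (R4) for the command of $I_n$. Let $W$ be the interval of length $\ell$ beginning at $\min I_n$. By Lemma 11 there are infinitely many runs on $W$. Condition also on $(s^0,e^0,f^0)$. By Lemma 12 the workspaces of these runs are independent and uniform, so almost surely one of them has non-key part $z'$. ∎

## 5. The distribution at time $t$

**Proposition 14.** Suppose $d(\nu_n,\mathcal M)\to0$. Let $\mu$ be ergodic, with $h(\mu)\le h_0$ and $\mu[u]>0$. For every finite interval $D$ and all $v\in A^D$ and $v'\in B^D$,
$$\mathbb P(x^t_D=v,\ b^t_D=v')-\mathbb E\big(\nu_{N_t}[v]\,\mathbf 1\{b^t_D=v'\}\big)\longrightarrow0 .$$

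*Proof.* **Step 1: runs in progress at time $0$.** Let $\tilde x$ be obtained from $x^0$ by completing these runs. Its law $\tilde\mu$ is a factor of the ergodic measure $\mu\times\lambda_B$, so it is ergodic.

By (R1), $\tilde x_0\ne x^0_0$ requires $0$ to lie in a window of $s^0$ of length at least $2$. Then one of $s^0_{-1},s^0_0,s^0_1$ is in $\{\triangleright,\triangleleft,\bullet\}$, which has probability at most $\eta$. Fano's inequality and (2) give $h(\tilde\mu)<h_1$.

Also $\tilde\mu[u]\ge\mu[u]\,|S|^{-|u|}>0$, since sites with $s^0_j=0$ are unchanged. By Lemmas 6 and 7, almost surely $\tilde x_{I_n}$ is typical for all large $n$.

**Step 2: completed runs.** Let $\hat x^t$ be obtained from $\tilde x$ by applying, in chronological order, the net effects of all runs within $[0,t]$.

On $\{N_t\ge1\}$, put $I=I_{N_t}$. Let $\rho$ be the first active run within $[0,t]$ whose block is this $N_t$-block. Consider any active run within $[0,t]$ whose block meets $I$. Its level is at most $N_t$, since otherwise its block would contain $I$, and hence $0$. So its block lies in $I$, and it preserves each class of $\mathcal P_I$. Therefore
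$$\hat x^t_I=g''\,g\,g'(\tilde x_I),$$
where $g$ is the effect of $\rho$, and $g',g''$ are the class-preserving effects of the earlier and later runs.

Let $\mathcal H_t$ be generated by $(x^0,m,s^0,e^0,f^0)$ and all rest values, except for the key bits of the tokens of $\rho$. Nothing is omitted when $N_t=0$. The run $\rho$ and its set of tokens are determined without looking at any key bit. So, given $\mathcal H_t$, the omitted bits are independent and fair. By (R3), $g$ is then within $1/N_t$ of uniform on $\mathcal G_I$.

By Lemma 12, no other run whose window meets $I$ has a token in common with $\rho$. This includes the runs in progress at time $0$. Hence $g'$, $g''$ and $\tilde x_I$ are $\mathcal H_t$-measurable. Since $\mathcal G_I$ is transitive on each class, the conditional law of $\hat x^t_I$ is within $1/N_t$ of uniform on the class of $\tilde x_I$.

Fix any finite interval $D$. By Lemmas 7 and 13 and Step 1, almost surely for all large $t$ this class is typical, $I$ is fine, and $D$ lies in a child of $I$ other than the first. Lemma 8 gives
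$$\mathbb P(\hat x^t_D=v\mid\mathcal H_t)-\nu_{N_t}[v]\longrightarrow0\quad\text{almost surely and in }L^1.\tag{3}$$
In particular, since $\nu_n[u]\to0$, the configuration $\hat x^t$ is $u$-free on any fixed interval with probability tending to $1$.

**Step 3: runs in progress at time $t$.** Fix $\delta>0$. Choose an interval $D'\supset D$ so large that, with probability at least $1-\delta$, the track $s^t$ has a $0$ in $D'$ on each side of $D$. This probability does not depend on $t$. Let $E'_t$ be the event that these zeros exist and that $D'\subseteq I$. It is $\mathcal H_t$-measurable, and $\liminf_t\mathbb P(E'_t)\ge1-\delta$.

On $E'_t$, any run in progress at time $t$ whose window meets $D$ has its window inside $D'$. Its duration is bounded, so for large $t$ it started after time $0$. At its start, the data in its window agreed with $\hat x^t$. If $\hat x^t_{D'}$ is $u$-free, then by (R1) the run has not changed the data. Hence
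$$\mathbb P\big(E'_t\cap\{x^t_D\ne\hat x^t_D\}\big)\to0.\tag{4}$$

Also on $E'_t$, the word $b^t_D$ is determined by $(m,s^0,e^0,f^0)$ and the rest values of the tokens located in $D'$ at time $t$. By Lemma 12, none of these is a token of $\rho$. So $E'_t\cap\{b^t_D=v'\}$ belongs to $\mathcal H_t$.

Integrate (3) over this event and use (4). The difference in the proposition is then at most $\delta+o(1)$ in absolute value. Since $\delta$ was arbitrary, the proof is complete. ∎

## 6. Proofs of the main results

**Theorem 1.** Take any computable sequence $\nu_n\to\nu$. By Lemma 13, $\nu_{N_t}\to\nu$ almost surely. Since $b^t$ has law $\lambda_B$, Proposition 14 gives the result. ∎

**Theorem 2.** Let $(\kappa_j)$ be a computable sequence with $d(\kappa_j,\kappa_{j+1})\to0$ whose set of limit points is $\mathcal K$. We slow it down to match the growth of $N_t$.

The construction of $F$ and $\chi$ is effective in an index $\iota$ of a program for $(\nu_n)$. It makes sense even if that program is partial, since the verifier then just accepts fewer words. The variable $N_t$ is a computable function of a finite, computably bounded set of cells of $b^0$. So $\mathbb P(N_t>n)$ is a rational number computable from $(\iota,t,n)$.

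Put $\tau_0=0$. Let $\tau_{j+1}$ be the least $t>\tau_j$ with
$$\mathbb P(N_t>\tau_j)\ge1-2^{-j},$$
or $\infty$ if there is none. The number $j(n)=|\{j\ge1:\tau_j<n\}|$ is found by a bounded search, so it is a total computable function of $(\iota,n)$. By Kleene's recursion theorem, some index $\iota$ computes the sequence $\nu_n=\kappa_{j(n)}$ defined from $\iota$ itself. We use this sequence.

It is total, so Lemma 13 applies and every $\tau_j$ is finite. Hence $j(n)\to\infty$, and $d(\nu_n,\mathcal M)\le d(\nu_n,\mathcal K)\to0$.

Let $\tau_{j+1}\le t<\tau_{j+2}$. With probability at least $1-2^{-j}$ we have $\tau_j<N_t\le t$, and then $\nu_{N_t}\in\{\kappa_j,\kappa_{j+1}\}$. Proposition 14 now gives
$$\max_{\tau_{j+1}\le t<\tau_{j+2}}d\big(F^t(\mu\times\lambda_B),\ \kappa_j\times\lambda_B\big)\longrightarrow0\qquad(j\to\infty).$$
So the limit points are exactly the measures $\nu\times\lambda_B$ with $\nu\in\mathcal K$. ∎

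**Corollary 3.** Fix distinct letters $a,a'$. Let $\nu$ place $a'$ at every $k$-th site, with a uniformly random phase, and independent uniform letters elsewhere. Then $\nu$ is computable and $\nu[a^k]=0$. Its entropy $(1-1/k)\log|A|$ exceeds $h(\mu)$ for large $k$. Apply Theorem 1, and note that $\mu\times\lambda_B$ is a full-support Bernoulli measure. ∎

**Corollary 4.** (a) Necessity follows from the remarks on sharpness, since $h(\mu)>0$. For sufficiency, choose a rational full-support Bernoulli $\mu$ with $h(\mu)<h(\nu)$ and apply Theorem 1.

(b) Let $A'=\{0,1,\dots,4|A|\}$. Let $\zeta$ be the Bernoulli measure that is uniform on $A'\setminus\{0\}$, so that $h(\zeta)=\log|A|+2$. Let $\beta_0$ be a rational full-support Bernoulli measure on $A'$ with entropy at most $1$.

Apply Theorem 2 over $A\times A'$ to $\{\nu\times\zeta:\nu\in\mathcal K\}$, with $h_0=\log|A|+1$ and with $u$ a letter $(a,0)$. The measure $\mu\times\beta_0$ satisfies its hypotheses. Take $\beta=\beta_0\times\lambda_B$. ∎

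**Corollary 5.** For the first claim, apply Theorem 1 to the Bernoulli measure $(\alpha,1-\alpha,0)$, where $\alpha\in(0,1)$ is limit-computable but not computable.

For the second, take from [BDPST] a CA $G$ on $A^{\mathbb Z}$ such that $\mathcal L=\{v:G^t\lambda_A[v]\not\to0\}$ is $\Sigma^0_3$-hard. For each $t\geq1$, subdivide the segment from $G^t\lambda_A$ to $G^{t+1}\lambda_A$ into $t$ equal parts. The limit points of the resulting sequence form a $\Pi_2$ continuum $\mathcal K$. Moreover, $v\in\mathcal L$ if and only if $\nu[v]>0$ for some $\nu\in\mathcal K$.

The proof of Corollary 4(b), with $\mu=\lambda_A$, gives a reversible CA whose limit points are the measures $\nu\times\zeta\times\lambda_B$ with $\nu\in\mathcal K$. Pairing each letter of $v$ with $1\in A'$ and a fixed letter of $B$ reduces $\mathcal L$ to the $\mu$-limit language of this CA. That language is in $\Sigma^0_3$, because it asks whether a computable rational sequence fails to tend to zero. ∎
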